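\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}

\title[The Whitney problem for valuations]{The Whitney problem for valuations on subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B45, 52C35, 14N20, 58A12}

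\begin{document}

\begin{abstract}
Faifman and Hofst\"atter asked when smooth valuations prescribed on a family of linear subspaces are the restrictions of a single valuation, and found sufficient conditions for certain finite families. We give a necessary and sufficient condition for every finite family. For a class of arrangements that includes all semi-generic ones, we show that the obstructions to extending compatible valuations form one cohomology group of an explicit finite-dimensional complex. We then compute this group for large generic arrangements of any codimension, which yields the exact range of dimensions in which compatible valuations always extend.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Whitney problem for valuations}

Let $V$ be a real vector space of dimension $n$. A complex-valued function $\phi$ on the convex bodies in $V$ is a valuation if
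$$\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$$
for all $K,L$ with convex union. We write $\Val_k^\infty(V)$ for the space of smooth translation-invariant valuations that are homogeneous of degree $k$. Throughout the paper $k\geq 1$ is fixed.

A basic way to study a valuation is to restrict it to subspaces. By theorems of Klain \cite{Klain} and Schneider \cite{Schneider}, an element of $\Val_k^\infty(V)$ is determined by its restrictions to the subspaces of dimension $k+1$. Faifman and Hofst\"atter \cite{FH} posed the corresponding existence question, which they call the Whitney problem for valuations. Given a family of subspaces $E\subset V$ and valuations $\phi_E\in\Val_k^\infty(E)$, is there $\phi\in\Val_k^\infty(V)$ with $\phi|_E=\phi_E$ for all $E$? If so, we say that the family $(\phi_E)$ \emph{extends}. A family that extends is \emph{compatible}, which means that $\phi_E$ and $\phi_{E'}$ agree on $E\cap E'$. The second half of the problem is to decide for which families of subspaces compatibility is sufficient.

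We consider \emph{arrangements}, that is, finite sequences $\calA=(E_1,\dots,E_N)$ of linear subspaces of $V$. Put $E_I=\bigcap_{i\in I}E_i$ and $E_\emptyset=V$. Subspaces of a vector space are \emph{minimally intersecting} if the sum of their annihilators is direct. The arrangement $\calA$ is \emph{semi-generic} if the $E_i$, $i\in I$, are minimally intersecting inside their sum whenever $E_I\neq 0$. It is proved in \cite{FH} that compatible families on a semi-generic arrangement extend under any one of the following assumptions:
\begin{enumerate}
\item[(i)] $\dim E_I<k$ whenever $|I|=k+1$;
\item[(ii)] any $2k+2$ or fewer of the $E_i$ are minimally intersecting in $E_1+\dots+E_N$;
\item[(iii)] $k\geq n/2$;
\item[(iv)] $N=3$.
\end{enumerate}
This covers hyperplanes in general position unless $n=2k+1$, and in that case \cite{FH} gives a counterexample. For generic subspaces of codimension $c$ it leaves open the range
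\begin{equation}\label{eq:gap}
(k+1)c+k\leq n<(2k+2)c.
\end{equation}
Nor does it say which families extend when not all of them do.

\subsection{Our results}

We solve the extension problem for all arrangements, and we determine what happens in the range \eqref{eq:gap} when $N$ is large.

Let $S(E)$ be the sphere of rays in $E$, and let $\Omega^a(E)$ be the space of smooth $a$-forms on $S(E)$ with values in $\wedge^kE^*$. Such a form is restricted to a subspace by restricting both the form and its values. In Section~\ref{sec:potential} we attach to $\phi\in\Val_k^\infty(E)$ a \emph{potential} $\omega\in\Omega^{k-1}(E)$. It is unique up to an exact form, or up to a constant if $k=1$. Consequently, the form
$$\tau(\phi)=d\omega\in\Omega^k(E)$$
depends only on $\phi$. So does the period $\langle\phi,z\rangle=\int_z\omega$ over a reduced $(k-1)$-cycle $z$ in $S(E)$ with coefficients in $\wedge^kE$.

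Given $\calA$, fix a complete simplicial fan in $V$ in which every $E_i$ is a union of cones. It triangulates $S(V)$ and each $S(E_i)$. Let $Z$ be the finite-dimensional space of all $(z_1,\dots,z_N)$, where $z_i$ is a reduced simplicial $(k-1)$-cycle in $S(E_i)$ with coefficients in $\wedge^kE_i$, and $\sum_i z_i=0$ as a chain with coefficients in $\wedge^kV$.

\begin{Theorem}\label{thm:general}
Let $\calA$ be an arbitrary arrangement. A family $\phi_i\in\Val_k^\infty(E_i)$ extends if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] There is $\tau\in\Omega^k(V)$ with $\tau|_{E_i}=\tau(\phi_i)$ for all $i$.
\item[(b)] $\sum_i\langle\phi_i,z_i\rangle=0$ for all $(z_1,\dots,z_N)\in Z$.
\end{enumerate}
\end{Theorem}

The form $\tau$ in (a) is only required to be smooth. The problem for valuations is thus reduced to an ordinary extension problem for a tensor field, together with finitely many linear equations.

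Under a local assumption on the arrangement, only linear algebra remains.

\begin{Definition}
An arrangement is \emph{locally split} if for every $x\in V\setminus\{0\}$ there is a basis of $V$ in which all $E_i$ that contain $x$ are coordinate subspaces.
\end{Definition}

Semi-generic arrangements are locally split, since independent annihilators admit a common adapted basis. Let $H^j(\calA)$ denote the cohomology of the complex
\begin{equation}\label{eq:complex}
0\to\wedge^kV^*\to\bigoplus_{|I|=1}\wedge^kE_I^*\to\bigoplus_{|I|=2}\wedge^kE_I^*\to\cdots,
\end{equation}
graded by $j=|I|$, whose differential is the alternating sum of the restriction maps.

\begin{Theorem}\label{thm:split}
If $\calA$ is locally split, then there is an exact sequence
$$\Val_k^\infty(V)\to\{\text{compatible families on }\calA\}\to H^{k+1}(\calA)\to0.$$
In particular, all compatible families of degree $k$ extend if and only if $H^{k+1}(\calA)=0$.
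\end{Theorem}

Assumption (i) above says precisely that the term of degree $k+1$ in \eqref{eq:complex} is zero. Our last theorem computes $H^{k+1}(\calA)$ for large generic arrangements. A property holds \emph{generically} if it holds on a non-empty Zariski open subset of the relevant product of Grassmannians.

\begin{Theorem}\label{thm:generic}
Let $1\leq c\leq n-1$. There is $N_0=N_0(n,k,c)$ such that a generic arrangement of $N\geq N_0$ subspaces of codimension $c$ in $V$ has the following property. All compatible families of degree $k$ extend, except when
\begin{equation}\label{eq:window}
(k+1)c+k\leq n<(k+2)c+k.
\end{equation}
If \eqref{eq:window} holds, then the families that extend have codimension
\begin{equation}\label{eq:count}
\sum_{j=0}^{k+1}(-1)^{k+1-j}\binom Nj\binom{n-jc}{k}>0
\end{equation}
among the compatible ones.
\end{Theorem}

There are therefore exactly $c$ exceptional dimensions, and for $c=1$ we recover $n=2k+1$. For large $N$, the bound $n\geq(2k+2)c$ of \cite{FH} improves to the sharp bound $n\geq(k+2)c+k$.

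The assumption that $N$ is large cannot be dropped: in Section~\ref{sec:four} we show that extension can fail for four generic subspaces although it holds for many. Our proof does not give a useful value of $N_0$, but Section~\ref{sec:explicit} shows that $\binom{c+k}{k}$ subspaces suffice if $n\geq(k+2)c+2k+1$. For small $N$, Theorem~\ref{thm:split} decides each case, but we have no closed formula.

\subsection{Relation to other work}

The idea of passing to the dual problem by the Alesker--Fourier transform \cite{Alesker:Fourier}, and then adjusting the representing forms until they agree on intersections, is due to Faifman and Hofst\"atter \cite{FH}. The group $H^{k+1}(\calA)$ measures exactly when this adjustment is possible. That the pushforward of a valuation is given by restricting differential forms appears in the work of Kotrbat\'y and Wannerer \cite{KW} and of Faifman and Wannerer \cite{FW}. We include a short proof of the version we need. Potentials are normalized by Rumin's construction \cite{Rumin}, which was brought into valuation theory by Bernig and Br\"ocker \cite{BB}.

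The proof of Theorem~\ref{thm:general} adapts the proofs of de Rham's theorem by Weil \cite{Weil} and Whitney \cite{Whitney}. Theorem~\ref{thm:generic} rests on a vanishing theorem for the complex \eqref{eq:complex}, which we prove by varying a hyperplane section over $\PP^k$.

\section{Preliminaries}

Valuations and forms are complex-valued, and $\wedge^kE^*$ denotes the space of complex-valued alternating $k$-forms on $E$. The statements for real-valued valuations follow by taking real parts. We fix a Euclidean inner product on $V$.

\subsection{Smooth valuations}\label{sec:valuations}

Let $E\subset V$ have dimension $m$. For $0\leq l\leq m-1$, the elements of $\Val_l^\infty(E)$ are the valuations
$$K\mapsto\int_{\nc(K)}\beta,$$
where $\nc(K)\subset E\times S(E)$ is the normal cycle and $\beta$ is a smooth translation-invariant form of bidegree $(l,m-1-l)$, see \cite{Alesker:Manifolds}. For $l>m$ one has $\Val_l^\infty(E)=0$.

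A form on $E\times S(E)$ is \emph{vertical} if it is a multiple of the contact form, which at $(y,x)$ equals $\langle x,dy\rangle$. Vertical forms vanish on normal cycles. We use the following case of the kernel theorem \cite{BB}: if $1\leq l\leq m-1$ and $d\beta$ is vertical, then $\beta$ defines the zero valuation if and only if $d\beta=0$.

With the inner product, the Alesker--Fourier transform becomes an isomorphism
$$\FF_E\colon\Val_k^\infty(E)\to\Val_{m-k}^\infty(E).$$
Let $E\subset E'$ have codimension $r$, and let $Q$ be a unit cube in the orthogonal complement of $E$ in $E'$. The pushforward $p_*\psi$ of a smooth valuation $\psi$ on $E'$ assigns to $K\subset E$ the coefficient of $\epsilon^r$ in the polynomial $\psi(K+\epsilon Q)$. By \cite{Alesker:Fourier}, see also \cite{FW},
\begin{equation}\label{eq:fourier}
\FF_E(\phi|_E)=p_*\FF_{E'}\phi,\qquad\phi\in\Val_k^\infty(E').
\end{equation}

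\subsection{The complex of an arrangement}

Let $F$ assign a vector space to each subspace of $V$, together with restriction maps that compose correctly. Put
$$C^j(\calA;F)=\bigoplus_{|I|=j}F(E_I),\qquad j\geq0,$$
with the differential
$$(\delta a)_{i_0<\dots<i_j}=\sum_{s=0}^j(-1)^s\,a_{i_0\dots\widehat{i_s}\dots i_j}\big|_{E_{i_0}\cap\dots\cap E_{i_j}}.$$
We denote the cohomology by $H^j(\calA;F)$, and omit $F$ when $F(E)=\wedge^kE^*$. By definition,
\begin{equation}\label{eq:H1}
H^1(\calA;\Val_k^\infty)=\frac{\{\text{compatible families}\}}{\{\text{families that extend}\}}.
\end{equation}

For a subspace $G$, let $\calA|_G$ be the arrangement $(E_i\cap G)_i$ in $G$. Let $\calA\cup E$ be obtained by appending $E$ to $\calA$. The summands of $C^\bullet(\calA\cup E)$ that involve $E$ form a subcomplex isomorphic to $C^{\bullet-1}(\calA|_E)$, and the quotient is $C^\bullet(\calA)$. Hence there is an exact sequence
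\begin{equation}\label{eq:les}
H^{j-1}(\calA|_E)\to H^j(\calA\cup E)\to H^j(\calA)\to H^j(\calA|_E),
\end{equation}
in which the last map is restriction, up to sign.

\section{The potential of a valuation}\label{sec:potential}

It is convenient to put $\Omega^{-1}(E)=\wedge^kE^*$ and to let $d\colon\Omega^{-1}(E)\to\Omega^0(E)$ be the inclusion of the constants. Thus constant $0$-forms count as exact.

\subsection{Normalized forms}

We regard the elements of $\Omega^a(E)$, $a\geq0$, as forms on $E\setminus\{0\}$ that are invariant under dilations and annihilated by the radial vector field. The value of such a form at $x$ lies in $\wedge^aT^*\otimes\wedge^kE^*$, where $T=E/\R x$. Let $\iota$ denote contraction of the second factor with $x$. A form $\gamma$ satisfies $\iota\gamma=0$ if and only if its values lie in $\wedge^aT^*\otimes\wedge^kT^*$. Define
$$\calP(E)=\{\omega\in\Omega^{k-1}(E):\iota\,d\omega=0\}.$$

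\begin{Lemma}\label{lem:projection}
There is a linear projection $\Pi\colon\Omega^{k-1}(E)\to\calP(E)$ that commutes with restriction to subspaces and satisfies $\iota(\Pi\omega-\omega)=0$.
\end{Lemma}

\begin{proof}
Choose an orthonormal basis of $T$. Write $i_s$ for contraction with its $s$th vector, and $\varepsilon_s$ for exterior multiplication by the dual covector. The operator
$$\partial=\sum_s\varepsilon_s\otimes i_s\colon\wedge^pT^*\otimes\wedge^qT^*\to\wedge^{p+1}T^*\otimes\wedge^{q-1}T^*$$
is independent of the basis and commutes with restriction to subspaces of $T$. From $i_s\varepsilon_t+\varepsilon_ti_s=\delta_{st}$ one obtains $\partial^*\partial-\partial\partial^*=(q-p)\id$. Hence $\partial$ is injective for $(p,q)=(k-1,k)$. Source and target then have the same dimension, so $\partial$ is bijective.

For $\omega\in\Omega^{k-1}(E)$, the value of $\iota\,d\omega$ lies in $\wedge^kT^*\otimes\wedge^{k-1}T^*$. We may therefore put
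$$\gamma=\partial^{-1}\iota\,d\omega,\qquad\Pi\omega=\omega+\gamma.$$
Both $\iota$ and $\partial$ raise the degree of homogeneity by one, so $\gamma\in\Omega^{k-1}(E)$. By construction $\iota\gamma=0$. Differentiating this identity gives $\partial\gamma+\iota\,d\gamma=0$, and so $\iota\,d\Pi\omega=0$. If $\omega\in\calP(E)$, then $\gamma=0$. Finally, $d$, $\iota$ and $\partial^{-1}$ all commute with restriction.
\end{proof}

\subsection{A resolution of the space of valuations}

\begin{Proposition}\label{prop:resolution}
For every subspace $E\subset V$ there is an exact sequence
$$0\to\wedge^kE^*\xrightarrow{d}\Omega^0(E)\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{k-2}(E)\xrightarrow{d}\calP(E)\to\Val_k^\infty(E)\to0,$$
and all its maps commute with restriction to subspaces.
\end{Proposition}

For $k=1$ the sequence reads $0\to E^*\to\calP(E)\to\Val_1^\infty(E)\to0$.

\begin{proof}
Let $m=\dim E$. If $m<k$, then all terms vanish, so assume $m\geq k$. The Hodge star on the values identifies $\omega\in\Omega^{k-1}(E)$ with a translation-invariant form $*\omega$ of bidegree $(m-k,k-1)$ on $E\times S(E)$. Let $\psi_\omega\in\Val_{m-k}^\infty(E)$ be the valuation that it defines. We choose the sign, which depends only on $m$ and $k$, so that for polytopes $P$
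\begin{equation}\label{eq:polytope}
\psi_\omega(P)=\sum_{\dim F=m-k}\vol_{m-k}(F)\int_{n(F)}\langle\omega,e_F\rangle.
\end{equation}
Here $F$ runs over the faces of $P$, the set $n(F)\subset S(E)$ consists of the outer normals at $F$, and $e_F$ is a unit $k$-vector of the span of $n(F)$. The set $n(F)$ is oriented as part of the boundary of the unit ball in this span, so each summand is independent of the sign of $e_F$. We define the last map of the sequence by $\omega\mapsto\FF_E^{-1}\psi_\omega$.

The Hodge star turns $\iota$ into multiplication by the contact form, up to sign. Hence $\iota\gamma=0$ if and only if $*\gamma$ is vertical. It follows that $\psi_{\Pi\omega}=\psi_\omega$, and so the last map is surjective.

Let $\omega\in\calP(E)$, so that $d{*\omega}$ is vertical. If $m>k$, then the kernel theorem shows that $\psi_\omega=0$ if and only if $\omega$ is closed. Since $k-1<\dim S(E)$, this is equivalent to $\omega$ being exact. If $m=k$, then \eqref{eq:polytope} shows that $\psi_\omega=0$ if and only if $\int_{S(E)}\omega=0$, which is again equivalent to exactness. The sequence is exact at the earlier terms because the reduced cohomology of $S(E)$ vanishes in degrees at most $k-2$.

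It remains to consider restrictions. Let $E\subset E'$, $r$ and $Q$ be as in Section~\ref{sec:valuations}, let $\omega\in\calP(E')$, and let $P\subset E$ be a polytope with non-empty interior. The faces of $P+\epsilon Q$ are the sets $F+\epsilon G$, where $F$ is a face of $P$ and $G$ is a face of $Q$. Their normal cones do not depend on $\epsilon>0$, and their volumes are $\epsilon^{\dim G}\vol(F)\vol(G)$. In \eqref{eq:polytope}, only $G=Q$ contributes to the coefficient of $\epsilon^r$. The normal cone of $F+\epsilon Q$ is the normal cone of $F$ in $E$. Thus $p_*\psi_\omega$ and $\psi_{\omega|_E}$ agree on $P$, and by continuity they are equal. Now apply \eqref{eq:fourier}.
\end{proof}

\begin{Definition}
A \emph{potential} of $\phi\in\Val_k^\infty(E)$ is a preimage of $\phi$ in $\calP(E)$.
\end{Definition}

\section{Extension from arbitrary arrangements}

A fan as in the introduction always exists. Take finitely many hyperplanes with zero intersection such that each proper $E_i$ is an intersection of some of them, and subdivide the resulting fan barycentrically. We denote the simplices of the triangulation of $S(V)$ by $\sigma,\rho$, and orient each of them.

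\subsection{A de Rham theorem}

For an open set $U\subset S(V)$, let $D^\bullet(U)$ be the cokernel of the restriction map
$$\Omega^\bullet(U,\wedge^kV^*)\to\bigoplus_i\Omega^\bullet(U\cap S(E_i),\wedge^kE_i^*),$$
taken in degrees $\geq0$. Write $D^\bullet=D^\bullet(S(V))$.

For a simplex $\sigma$, let $R_\sigma$ be the space of all $(w_i)\in\bigoplus_i\wedge^kE_i$ such that $\sum_iw_i=0$ and $w_i=0$ unless $\sigma\subset S(E_i)$. Its dual $R_\sigma^*=\Hom_\R(R_\sigma,\C)$ is
\begin{equation}\label{eq:Rdual}
R_\sigma^*=\operatorname{coker}\Big(\wedge^kV^*\to\bigoplus_{i:\,\sigma\subset S(E_i)}\wedge^kE_i^*\Big).
\end{equation}
If $\sigma$ is a face of $\rho$, then $R_\rho\subset R_\sigma$. The spaces $R_a=\bigoplus_{\dim\sigma=a}R_\sigma$ therefore form a chain complex under the simplicial boundary. Its elements are the tuples $(z_i)$ of simplicial chains in $S(E_i)$, with coefficients in $\wedge^kE_i$, whose sum is zero. Let $R^\bullet$ be the dual complex. The formula
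$$J(\omega_1,\dots,\omega_N)(z_1,\dots,z_N)=\sum_i\int_{z_i}\omega_i$$
vanishes when the $\omega_i$ are restrictions of one form. By Stokes' theorem it defines a map of complexes $J\colon D^\bullet\to R^\bullet$.

\begin{Lemma}\label{lem:derham}
The map $J$ induces an isomorphism in cohomology.
\end{Lemma}

\begin{proof}
Let $U_\sigma$ be the open star of $\sigma$. Since $S(E_i)$ is a subcomplex, it meets $U_\sigma$ if and only if it contains $\sigma$. Choose a unit vector $p$ in the relative interior of $\sigma$. The homotopy
$$(t,x)\mapsto\frac{(1-t)x+tp}{|(1-t)x+tp|}$$
contracts $U_\sigma$ to $p$ and preserves every $U_\sigma\cap S(E_i)$. The associated homotopy operators commute with restriction, and hence descend to $D^\bullet(U_\sigma)$. It follows that the cohomology of $D^\bullet(U_\sigma)$ is concentrated in degree $0$, where it equals \eqref{eq:Rdual}.

Let $(\lambda_v)$ be a smooth partition of unity subordinate to the cover of $S(V)$ by the open stars of the vertices. The non-empty intersections of these stars are the sets $U_\sigma$. Consider the \v Cech double complex $\bigoplus_\sigma D^\bullet(U_\sigma)$. Multiplication by $\lambda_v$ followed by extension by zero is well defined on the cokernels. As in the Mayer--Vietoris argument for ordinary forms, it shows that the \v Cech complex resolves $D^\bullet$. By the previous paragraph, the cohomology in the other direction is $R^\bullet$. Thus $H^a(D^\bullet)$ and $H^a(R^\bullet)$ have the same finite dimension.

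It now suffices to find a right inverse of $J$. For $\sigma=[v_0,\dots,v_a]$, the Whitney form
$$W_\sigma=a!\sum_{s=0}^a(-1)^s\lambda_{v_s}\,d\lambda_{v_0}\wedge\dots\wedge\widehat{d\lambda_{v_s}}\wedge\dots\wedge d\lambda_{v_a}$$
is supported in $U_\sigma$. It satisfies $\int_\rho W_\sigma=\delta_{\rho\sigma}$ for $a$-simplices $\rho$, and $dW_\sigma=\sum_\rho[\rho:\sigma]W_\rho$, where $[\rho:\sigma]$ are the incidence numbers \cite[Chapter IV]{Whitney}. Given an element of $R_\sigma^*$ represented by $(\alpha_i)$ as in \eqref{eq:Rdual}, send it to the class of $(W_\sigma\otimes\alpha_i)_i$ in $D^a$. This is independent of the representative, because $W_\sigma$ vanishes on each $S(E_i)$ that does not contain $\sigma$. By the two identities above, we obtain a map of complexes $R^\bullet\to D^\bullet$ that is a right inverse of $J$.
\end{proof}

\subsection{The extension criterion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
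Suppose that $\phi$ extends the family, and let $\omega$ be a potential of $\phi$. Then $\omega|_{E_i}$ is a potential of $\phi_i$. Condition (a) holds with $\tau=d\omega$, and the sum in (b) is the integral of $\omega$ over $\sum_iz_i=0$.

Conversely, assume (a) and (b), and choose potentials $\omega_i$ of $\phi_i$. Condition (a) says that $(\omega_i)$ defines a cocycle in $D^{k-1}$.

If $k\geq2$, then $Z$ is the space of cycles in $R_{k-1}$. Condition (b) therefore says that $J(\omega_1,\dots,\omega_N)$ is a coboundary. If $k=1$, then $Z$ is the kernel of the augmentation $R_0\to\bigoplus_iE_i$. By (b), the functional $J(\omega_1,\dots,\omega_N)$ factors through this augmentation. After subtracting a constant from each $\omega_i$, we may thus assume that it is zero.

In both cases Lemma~\ref{lem:derham} shows that $(\omega_i)$ is a coboundary in $D^{k-1}$. Hence there is $\omega\in\Omega^{k-1}(V)$ such that every $\omega_i-\omega|_{E_i}$ is exact. In particular $\omega|_{E_i}\in\calP(E_i)$, and so $(\Pi\omega)|_{E_i}=\omega|_{E_i}$. By Proposition~\ref{prop:resolution}, the valuation with potential $\Pi\omega$ restricts to $\phi_i$ on $E_i$.
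\end{proof}

\section{Extension from locally split arrangements}

\begin{Lemma}\label{lem:acyclic}
If $\calA$ is locally split, then $H^j(\calA;\Omega^a)=0$ and $H^j(\calA;\calP)=0$ for all $j\geq1$ and $a\geq0$.
\end{Lemma}

\begin{proof}
The differential of $C^\bullet(\calA;\Omega^a)$ is linear over $C^\infty(S(V))$. By a partition of unity, it suffices to prove exactness for germs at a point $x\in S(V)$. Only the subspaces containing $x$ contribute, so we discard the others.

Choose a basis in which the remaining $E_i$ are coordinate subspaces, and let $p_i$ be the coordinate projection of $V$ onto $E_i$. The $p_i$ commute and fix $x$, so they define germs of smooth self-maps of $S(V)$ at $x$. Pulling back both a form and its values, we obtain commuting idempotents $p_i^*$ on the space $M$ of germs of $\Omega^a(V)$ at $x$. Restriction identifies the image of $\prod_{i\in I}p_i^*$ with the space of germs of $\Omega^a(E_I)$. Under this identification, further restriction to $E_I\cap E_i$ is given by $p_i^*$.

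Write $M=\bigoplus_LM_L$, where $p_i^*$ acts on $M_L$ as the identity for $i\in L$ and as zero for $i\notin L$. The complex of germs is the direct sum over $L$ of the complexes with terms $\bigoplus_{I\subset L,\,|I|=j}M_L$. For $L\neq\emptyset$ this is the augmented cochain complex of a simplex, which is exact. For $L=\emptyset$ it is concentrated in degree $0$. This proves the first claim.

By Lemma~\ref{lem:projection}, $C^\bullet(\calA;\calP)$ is a direct summand of $C^\bullet(\calA;\Omega^{k-1})$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Put $F^a=\Omega^a$ for $0\leq a\leq k-2$, and $F^{k-1}=\calP$. Proposition~\ref{prop:resolution} splits into $k$ short exact sequences
$$0\to B^a\to F^a\to B^{a+1}\to0,\qquad0\leq a\leq k-1,$$
compatible with restriction, where $B^0(E)=\wedge^kE^*$ and $B^k=\Val_k^\infty$. By Lemma~\ref{lem:acyclic}, the connecting maps $H^j(\calA;B^{a+1})\to H^{j+1}(\calA;B^a)$ are isomorphisms for $j\geq1$. Their composition is an isomorphism
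$$H^1(\calA;\Val_k^\infty)\simeq H^{k+1}(\calA).$$
In view of \eqref{eq:H1}, this is the assertion.
\end{proof}

\section{Generic arrangements}

Fix $c\geq1$. An arrangement of subspaces of codimension $c$ in an $n$-dimensional space is \emph{transversal} if $\dim E_I=\max(n-|I|c,0)$ for all $I$. Transversal arrangements form a non-empty Zariski open set, and the real ones are locally split.

The complex \eqref{eq:complex} does not change when $\calA$ is complexified, and real arrangements are Zariski dense among complex ones. In the next two subsections all vector spaces are therefore complex. Over the irreducible variety of transversal arrangements, \eqref{eq:complex} is a complex of vector bundles. By semicontinuity, if $H^j$ vanishes for one transversal arrangement of $N$ subspaces, then it vanishes for a generic one.

\subsection{Restriction to hyperplanes}

\begin{Lemma}\label{lem:hyperplane}
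Let $j\geq0$, and let $\calA$ be an arrangement in a complex vector space $G$. Assume that
\begin{enumerate}
\item $\dim E_I\geq k+1$ whenever $|I|\leq j$;
\item $H^i(\calA|_{\ker\xi})=0$ for all $i<j$ and all $\xi\in G^*\setminus\{0\}$.
\end{enumerate}
Then every non-zero class in $H^j(\calA)$ has non-zero restriction to $\ker\xi$ for generic $\xi\in G^*$.
\end{Lemma}

\begin{proof}
Let $X\subset\PP(G^*)$ be the open set of all $[\xi]$ such that $\xi|_{E_I}\neq0$ whenever $|I|\leq j$. For these $I$, the spaces
$$\wedge^k(E_I\cap\ker\xi)^*=\wedge^kE_I^*\big/\big(\xi\wedge\wedge^{k-1}E_I^*\big)$$
form a vector bundle $\calK_I$ on $X$. With $\calK^i=\bigoplus_{|I|=i}\calK_I$ we obtain a complex
$$0\to\calK^0\to\dots\to\calK^{j-1}\to\calK^j.$$
By (2) it is exact on every fiber. Hence all its maps have constant rank, and the image $\calB$ of the last one is a subbundle of $\calK^j$. For $j=0$ we have $\calB=0$.

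A cocycle $a\in C^j(\calA)$ defines a section of $\calK^j$. Its class has non-zero restriction to $\ker\xi$ exactly where this section lies outside $\calB$, which is a Zariski open condition. It remains to show that $a$ is a coboundary if the section lies in $\calB$ on all of $X$.

By (1), the annihilators of the $E_I$ with $|I|\leq j$ have codimension at least $k+1$ in $G^*$. Hence $X$ contains a projective subspace $\PP^k$. On this subspace, exterior multiplication by $\xi$ gives an exact sequence
$$0\to\calO(-k)\to E_I^*\otimes\calO(1-k)\to\dots\to\wedge^kE_I^*\otimes\calO\to\calK_I\to0.$$
The line bundles $\calO(-1),\dots,\calO(-k)$ on $\PP^k$ have no cohomology in any degree. It follows that
$$\Gamma(\PP^k,\calK^i)=C^i(\calA),\qquad i\leq j,$$
and that the $\calK^i$ have no higher cohomology on $\PP^k$. The exact sequence
$$0\to\calK^0\to\dots\to\calK^{j-1}\to\calB\to0$$
therefore remains exact after taking sections over $\PP^k$. Since $a\in\Gamma(\PP^k,\calB)$, we conclude that $a\in\delta C^{j-1}(\calA)$.
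\end{proof}

\subsection{A vanishing theorem}

Hypothesis (2) of Lemma~\ref{lem:hyperplane} concerns all hyperplanes, and not only generic ones. We build this into the induction.

\begin{Definition}
An arrangement $\calA$ in $V$ is \emph{$j$-rich} if $H^i(\calA|_G)=0$ for all $0\leq i\leq j$ and all subspaces $G\subset V$ with $\dim G\geq(i+1)c+k$.
\end{Definition}

Every arrangement is $(-1)$-rich.

\begin{Lemma}\label{lem:monotone}
Let $\calA$ be $(j-1)$-rich, and let $\calA'$ be obtained from $\calA$ by adding subspaces of codimension $c$. Then $\calA'$ is $(j-1)$-rich, and the map
$$H^j(\calA'|_G)\to H^j(\calA|_G)$$
is injective whenever $\dim G\geq(j+1)c+k$.
\end{Lemma}

\begin{proof}
We may assume that $\calA'=\calA\cup E$. Let $i\leq j$ and $\dim G\geq(i+1)c+k$. Then $\dim(G\cap E)\geq ic+k$, so $H^{i-1}(\calA|_{G\cap E})=0$. By \eqref{eq:les}, $H^i(\calA'|_G)$ injects into $H^i(\calA|_G)$. Both claims follow.
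\end{proof}

\begin{Proposition}\label{prop:rich}
Let $V$ be a complex vector space of dimension at least $c$, and let $j\geq-1$. For all sufficiently large $N$, a generic arrangement of $N$ subspaces of codimension $c$ in $V$ is $j$-rich.
\end{Proposition}

\begin{proof}
We use induction on $j$, for all $V$ at once. Let $j\geq0$.

\smallskip
\emph{Step 1. If $n=\dim V\geq(j+1)c+k$, then $H^j(\calA)=0$ for generic $\calA$ and all large $N$.}

By induction there is a transversal $(j-1)$-rich arrangement $\calA$. Suppose that $0\neq\alpha\in H^j(\calA)$. We construct subspaces
$$V=G_0\supset G_1\supset\dots\supset G_c,$$
each a hyperplane in the preceding one, such that $\alpha|_{G_t}\neq0$.

Given $G_t$ with $t<c$, we check the hypotheses of Lemma~\ref{lem:hyperplane} for $\calA|_{G_t}$. If $|I|\leq j$, then
$$\dim(E_I\cap G_t)\geq n-jc-t\geq k+1.$$
Every hyperplane of $G_t$ has dimension at least $n-c\geq jc+k$, so (2) holds because $\calA$ is $(j-1)$-rich. We may thus take for $G_{t+1}$ a generic hyperplane of $G_t$. We choose it so that it contains none of the non-zero spaces $E_I\cap G_t$.

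Put $E=G_c$. Then $\calA\cup E$ is transversal, and by Lemma~\ref{lem:monotone} it is $(j-1)$-rich. The same lemma shows that $H^j(\calA\cup E)$ injects into $H^j(\calA)$. By \eqref{eq:les}, the image does not contain $\alpha$. Hence
$$\dim H^j(\calA\cup E)<\dim H^j(\calA).$$
After finitely many such steps we reach a transversal $(j-1)$-rich arrangement with $H^j=0$. Adding further generic subspaces preserves these properties, and semicontinuity completes Step 1.

\smallskip
\emph{Step 2. All subspaces $G$ can be treated at once.}

Let $V$ be arbitrary. Choose $M$ so large that a generic arrangement of $M$ subspaces in $V$ is $(j-1)$-rich, and that Step 1 applies to $M$ subspaces in every dimension $m$ with
$$(j+1)c+k\leq m\leq\dim V.$$
Let $Y$ be the variety of arrangements of $M$ subspaces of codimension $c$ in $V$. For each such $m$, the set
$$B_m=\{(G,\calA)\in\Gr_m(V)\times Y:H^j(\calA|_G)\neq0\}$$
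is constructible, as it is defined by rank conditions. For fixed $G$ and generic $\calA$, the arrangement $\calA|_G$ is generic in $G$. By Step 1, every fiber of $B_m\to\Gr_m(V)$ thus has dimension at most $\dim Y-1$.

Fix $r>\max_m\dim\Gr_m(V)$. The set of all $(G,\calA_1,\dots,\calA_r)$ with $(G,\calA_s)\in B_m$ for every $s$ has dimension at most
$$\dim\Gr_m(V)+r(\dim Y-1)<\dim Y^r.$$
Its projection to $Y^r$ is therefore not Zariski dense.

Now let $N\geq rM$, and split the first $rM$ members of a generic arrangement $\calA$ into blocks $\calA_1,\dots,\calA_r$. All blocks are $(j-1)$-rich. For each $G$ of dimension at least $(j+1)c+k$, one of them satisfies $H^j(\calA_s|_G)=0$. Lemma~\ref{lem:monotone} shows that $\calA$ is $(j-1)$-rich and that $H^j(\calA|_G)=0$. Hence $\calA$ is $j$-rich.
\end{proof}

\subsection{The exceptional dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
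By Proposition~\ref{prop:rich}, for large $N$ a generic real arrangement $\calA$ is transversal and has $(k+1)$-rich complexification. By Theorem~\ref{thm:split}, we have to compute $H^{k+1}(\calA)$.

If $n<(k+1)c+k$, then $C^{k+1}(\calA)=0$. If $n\geq(k+2)c+k$, then $H^{k+1}(\calA)=0$ by richness, applied with $G=V$.

Suppose that \eqref{eq:window} holds. Then $H^j(\calA)=0$ for $j\leq k$ by richness, and $C^j(\calA)=0$ for $j\geq k+2$ by transversality. For $j\leq k+1$ we have
$$\dim C^j(\calA)=\binom Nj\binom{n-jc}{k}.$$
Taking the Euler characteristic shows that $\dim H^{k+1}(\calA)$ is the sum in \eqref{eq:count}. This sum is a polynomial in $N$ of degree $k+1$ with positive leading coefficient, so it is positive for large $N$.
\end{proof}

\subsection{Example: four subspaces}\label{sec:four}

Let $k=1$ and $3c<n<4c$, and let $\calA$ be a transversal arrangement of four subspaces of codimension $c$. The non-zero terms of \eqref{eq:complex} have dimensions
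$$n,\quad4(n-c),\quad6(n-2c),\quad4(n-3c),$$
so the Euler characteristic is $4c-n$. The subspaces span $V$, and hence $H^0(\calA)=0$. It follows that $\dim H^2(\calA)\geq4c-n>0$, and some compatible family does not extend. For large generic arrangements with the same $n$, $k$ and $c$, all compatible families extend by Theorem~\ref{thm:generic}. The smallest instance is that of $5$-dimensional subspaces of $\R^7$.

\subsection{Example: spaces of polynomials}\label{sec:explicit}

We finish with an explicit arrangement, which shows that generically all compatible families extend as soon as
\begin{equation}\label{eq:explicit}
N\geq\binom{c+k}{k}\qquad\text{and}\qquad n\geq(k+2)c+2k+1.
\end{equation}

Let $V$ be the space of real polynomials in one variable of degree less than $n$. Let $f_1,\dots,f_N$ be pairwise coprime polynomials of degree $c$, and let $E_i\subset V$ consist of the multiples of $f_i$. This arrangement is transversal.

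Let $A_d$ be the space of symmetric polynomials in $t_1,\dots,t_k$ of degree at most $d$ in each variable. Through the elementary symmetric polynomials, $\bigoplus_{d\geq0}A_d$ is a polynomial ring in $k+1$ variables with its standard grading. Put
$$\Delta=\prod_{a<b}(t_a-t_b),\qquad F_i=f_i(t_1)\cdots f_i(t_k)\in A_c.$$
If we identify $\wedge^kV$ with a space of antisymmetric polynomials, then
$$\wedge^kE_I=\Delta\cdot\prod_{i\in I}F_i\cdot A_{n-k-|I|c}.$$
Hence the dual of \eqref{eq:complex} is the complexified part of degree $n-k$ of the Koszul complex of $F_1,\dots,F_N$.

The space $A_c$ is the $k$th symmetric power of the space of polynomials of degree at most $c$, and $F_i$ is the $k$th power of $f_i$. Since $N\geq\dim A_c$, the $F_i$ span $A_c$ for generic $f_i$. After a linear change of generators, the Koszul complex is then the tensor product of the Koszul complex of a basis of $A_c$ and an exterior algebra with zero differential.

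By Green's vanishing theorem for Veronese embeddings \cite{Green}, the complex
$$\wedge^{p+1}A_c\otimes A_{b-c}\to\wedge^pA_c\otimes A_b\to\wedge^{p-1}A_c\otimes A_{b+c}$$
is exact in the middle if $b\geq c+p$. We need this for $b=n-k-(k+1)c$ and all $p\leq k+1$, which is guaranteed by \eqref{eq:explicit}. Thus $H^{k+1}(\calA)=0$. By Theorem~\ref{thm:split}, all compatible families on $\calA$ extend, and by semicontinuity the same holds for a generic arrangement.

\end{document}
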